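\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,latexsym,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{main}{Main Theorem}
\renewcommand{\themain}{}

\newcommand{\proof}[1][]{\noindent{\it Proof{#1}: }}
\newcommand{\qed}{\hspace*{\fill} $\Box$ \vspace{4mm}}

\renewcommand{\P}{{\mathbf P}^1}
\newcommand{\ZZ}{{\mathbf Z}}
\newcommand{\CC}{{\mathbf C}}
\newcommand{\slz}{\operatorname{SL}_2\ZZ}
\newcommand{\psl}{\operatorname{PSL}_2\ZZ}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}

\begin{document}

{\Large\bf\noindent
Bifurcation braid monodromy of elliptic fibrations\\
with arbitrary singular fibres\\[6mm]}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\paragraph{Abstract.}
We determine the braid monodromy group of an elliptic fibration over the
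projective line for every configuration of Kodaira fibres, as the image of a
Hurwitz stabiliser attached to the $j$-invariant.

We show that it is the full stabiliser of the $\slz$ monodromy as soon as the
fibres of types $II,III,IV,II^*,III^*,IV^*$ obey a linear bound, and that both
coefficients of this bound are best possible. At the bound the index can be
infinite, already for rational elliptic surfaces.

\section*{introduction}

By an elliptic fibration we mean a relatively minimal elliptic surface
$X\to\P$ with a section. Let $\Delta$ be its set of singular values. An
algebraic family of Weierstrass models over an irreducible base is
\emph{equisingular} if the singular values stay distinct and keep their Kodaira
types. A loop in the base then defines a mapping class of $(\P,\Delta)$. The
classes obtained from all equisingular families through $X$ generate the
\emph{braid monodromy group} $E(X)$. It is contained in the group $S(X)$ of
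mapping classes which stabilise the conjugacy class of the monodromy
$$
\psi:\pi_1(\P\setminus\Delta)\longrightarrow\slz .
$$

L\"onne \cite{lo} determined $E(X)$ for fibrations with $6k$ fibres of type
$I_1$, some of type $I_0^*$ and no other singular fibres. It is then generated
by explicit first, second and third powers of half twists. He asked whether
$E(X)$ contains the class of every fibre preserving diffeomorphism which is
isotopic to the identity on a smooth fibre. For his fibrations this means
$E(X)=S(X)$, which he deduced for $k=1$ from \cite{hur}. For nodal fibrations
Jackson \cite{j1,j2} has since shown that $S(X)$ has infinite index and trivial
normal core in the mapping class group.

Other fibre types occur in the work of Bogomolov and Tschinkel \cite{bt} and of
Degtyarev \cite{deg} on the $j$-invariant and the image of $\psi$, and in
Zhang's classification of monodromies up to fibre sums \cite{zh}. We know of no
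published determination of $E(X)$ which allows these types.

Here we allow all of them. If the $j$-invariant is constant, the singular
values can be moved freely, and both groups consist of all classes which
preserve the fibre types. So we assume that $j$ is not constant, and normalise
it to have the special values $0$ and $1$. Let $c$ be the number of its poles
and $d$ its degree. Thus $c$ counts the fibres of types $I_n,I_n^*$ with
$n\geq1$, and $d$ is the sum of their indices $n$. The fibres of the six
exceptional types, which cause the main difficulty, are counted by
$$
w_0=\#II+\#IV^*+2\,\#IV+2\,\#II^*,\qquad w_1=\#III+\#III^* .
$$
We call $X$ \emph{generic} if $j$ has local degrees at most $3$ over $0$ and at
most $2$ over $1$, its critical points outside $j^{-1}\{0,1,\infty\}$ are simple
with distinct values, and $j\neq0,1$ at the fibres of type $I_0^*$. A small
equisingular deformation makes $X$ generic and changes neither group.

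\begin{main}
Let $X$ be an elliptic fibration with non-constant $j$-invariant and arbitrary
singular fibres.
\begin{enumerate}
\item
We have $E(X)=S(X)$ in each of the cases
$$
\text{(a) }\ 6c-d>8w_0+9w_1,\qquad
\text{(b) }\ c=d>\max(w_0,w_1),\qquad
\text{(c) }\ w_0,w_1\leq1 .
$$
\item
For every generic $X$ the group $E(X)$ consists of the classes of those
orientation preserving homeomorphisms of $(\P,\Delta)$ which preserve the fibre
types, the sets $j^{-1}(0)$ and $j^{-1}(1)$, and the conjugacy class of
$$
j_*:\pi_1\big(\P\setminus j^{-1}\{0,1,\infty\}\big)\longrightarrow
\pi_1\big(\CC\setminus\{0,1\}\big).
$$
\end{enumerate}
\end{main}

The three conditions are sharp in the following sense.

\begin{thm}
\label{sharp}
The index of $E(X)$ in $S(X)$ is infinite
\begin{enumerate}
\item
for some $X$ with $6c-d=8w_0+9w_1$, whenever $(w_0,w_1)$ is $(w,0)$ or $(0,w)$
with $w\geq2$. Among these are rational elliptic surfaces with the fibres
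$$
2I_1+2I_3+2II,\qquad 2I_1+2I_3+IV,\qquad 2I_1+2I_2+2III;
$$
\item
for every $X$ with $c=d=\max(w_0,w_1)\geq4$.
\end{enumerate}
\end{thm}

The missing classes we exhibit lift to fibre preserving diffeomorphisms of $X$
which are the identity near a smooth fibre. So L\"onne's question has a negative
answer for general fibre types. Since always $d\geq\max(w_0,w_1)$, the two
theorems decide the equality $E(X)=S(X)$ for all fibrations with $c=d\geq4$. We
do not decide it for every fibration outside (a)--(c), but part 2 of the main
theorem describes $E(X)$ there too.

The proof studies the preimage under $j$ of a line which separates $0$ from $1$.
Surgery on such preimages goes back to Stallings' proof of Grushko's theorem
\cite{st}. The comparison of homotopy classes with branched covers follows the
example of Edmonds \cite{ed} and of Gabai and Kazez \cite{gk}. Our pictures are
relatives of the skeletons in \cite{deg} and of the charts in \cite{kmmw}.

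\section*{bifurcation braid monodromy and branched covers}

We work with the group $G=\langle t_0,t_1\,|\,t_0^{m_0},t_1^{m_1}\rangle$ in two
cases. In the \emph{modular case} $(m_0,m_1)=(3,2)$, and $G=\psl$ is the
orbifold fundamental group of the $j$-line. In the \emph{free case}
$m_0=m_1=\infty$, and $G=\pi_1(\CC\setminus\{0,1\})$. In both, $t_i$ is a
positive loop around $i$. Congruence modulo $\infty$ means equality. All
homeomorphisms and branched covers preserve orientation.

\begin{description}
\item[Definition:]
A {\it datum} is a finite set $\Sigma\subset S^2$ with a homomorphism
$\rho:\pi_1(S^2\setminus\Sigma)\to G$ which maps the positive loop around each
point to a conjugate either of $(t_0t_1)^{-n}$, $n\geq1$, or of $t_i^w$,
$0<w<m_i$. The point is called a {\it pole} of order $n$, resp.\ a {\it marked
point} of {\it colour} $i$ and {\it weight} $w$. We require at least one pole.
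We write $c$ for the number of poles, $d$ for the sum of their orders, and
$w_i$ for the total weight of colour $i$.

\item[Definition:]
A {\it realisation} of a datum is a branched cover $f:S^2\to\P$ with the
following properties. The set $f^{-1}(\infty)$ consists of the poles, with their
orders as local degrees. The set $f^{-1}(i)$ consists of the marked points of
colour $i$, with their weights as local degrees, and of {\it free points} of
local degree $m_i$. The other critical points are simple with distinct values,
and $f_*$ is conjugate to $\rho$.

\item[Definition:]
Two branched covers $f,f'$ are {\it equivalent} if $f'g=hf$, where $g$ is
isotopic to the identity relative to $\Sigma$, and $h$ relative to
$\{0,1,\infty\}$. A datum is {\it determinate} if all its realisations are
equivalent.
\end{description}

A fibration $X$ defines a modular datum: $\Sigma$ is $\Delta$ without the values
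of the $I_0^*$ fibres, and $\rho$ is $\psi$ modulo $\pm1$. By Kodaira's list
\cite{ko} the numbers $c,d,w_0,w_1$ are those of the introduction, and $j$ is a
realisation if $X$ is generic. The fibre types correspond to conjugacy classes
in $\slz$, and no element of $\slz$ is conjugate to its negative. Hence $S(X)$
consists of the type preserving classes which fix $\rho$ up to conjugation.

\begin{lemma}
\label{weier}
Every $X$ has a generic small equisingular deformation. If $X$ is generic, every
element of $E(X)$ comes from a loop of generic fibrations, and the class of a
type preserving homeomorphism $\varphi$ lies in $E(X)$ if and only if $j\varphi$
is equivalent to $j$. In particular $E(X)=S(X)$ if the datum of $X$ is
determinate.
\end{lemma}

\proof
Let $W$ be the connected equisingular stratum through $X$ in the space of
Weierstrass equations $z^2=y^3-3py+2q$. Every equisingular family through $X$ is
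locally induced from $W$, uniquely up to the action
$(p,q)\mapsto(\lambda^2p,\lambda^3q)$ of the connected group $\CC^*$. The
function $j=p^3/(p^3-q^2)$ and the singular fibres determine the divisors of $p$
and $q$. So up to this action a path in $W$ is the same as a motion of $\Delta$
together with a path of rational functions whose local degrees over
$0,1,\infty$ fit the fibre types.

By Riemann's existence theorem the germs of a rational function at its critical
points deform independently, and they determine its small deformations up to
M\"obius transformations of the source. In $W$ the germs at the poles are not
deformed, a germ $x^{w+sm_i}$ over $i$ with $0\leq w<m_i$ deforms to
$x^wr(x)^{m_i}$ with $r$ monic of degree $s$, and the other germs are
unrestricted. So $W$ is locally irreducible, and its non-generic members form a
nowhere dense analytic subset. Hence $W$ is irreducible, $E(X)$ is the image of
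$\pi_1(W)$, and loops at a generic point can be pushed into the generic part.

Along such a loop, an isotopy $h_t$ which follows the critical values of $j_t$
lifts to an isotopy $\phi_t$ with $j_t\phi_t=h_tj$. Relative to $\Sigma$ the
monodromy $\varphi$ is isotopic to $\phi_1$, so $j\varphi$ is equivalent to $j$.

Conversely let $j\varphi=h_1jg_1$, where $h_t,g_t$ are isotopies as in the
definition which start at the identity. Uniformisation gives $h_tj=j_t\phi_t$
with rational functions $j_t$ and an isotopy $\phi_t$ starting at the identity.
The homeomorphism $\phi_1g_1\varphi^{-1}$ pulls $j_1$ back to $j$, so it is a
M\"obius transformation. As these form a connected group, we may assume it is
the identity. Now $j_t$ and the motion $\phi_tg_t(\Delta)$ define a loop in $W$
with monodromy $\varphi$.
\qed

\section*{pictures and their realisations}

Let $\Lambda\subset\P$ be the circle $\{\operatorname{Re}z=1/2\}\cup\{\infty\}$.
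Its lifts to the universal orbifold cover are dual to the Bass--Serre tree $T$ of
$G$. This tree has the elements $g\in G$ as edges and the cosets
$g\langle t_i\rangle$ as vertices of colour $i$. If a realisation $f$ has no
finite critical value on $\Lambda$, which we can achieve by an equivalence, then
$f^{-1}(\Lambda)$ is a picture in the following sense.

\begin{description}
\item[Definition:]
A {\it picture} $P$ of a datum is a subset of $S^2$ which misses the marked
points and is the disjoint union of a graph and finitely many circles, called
{\it hoops}. The vertices of the graph are the poles, and a pole of order $n$
has valency $2n$. In the universal cover of $S^2\setminus\Sigma$ the components
of the complement of $P$ are labelled $\rho$-equivariantly by vertices of $T$,
with adjacent labels for adjacent components. A picture without hoops is
{\it plain}.
\end{description}

Pictures are taken up to isotopy relative to $\Sigma$. Cutting $S^2$ along $P$
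gives compact planar surfaces, the \emph{regions}. A region $R$ has the colour
$i$ of its labels, and we write $m$ for $m_i$. Its boundary circles are hoops
and \emph{polygons}. Let $n(R)$ be its number of corners and $w(R)$ the total
weight of its marked points, all of which have colour $i$.

A path in $R$ with ends on $P$ lifts to a path between lines labelled by two
edges $g$ and $gt_i^\nu$ of $T$. We call $\nu\in\ZZ/m$ its \emph{turning number}.
For the picture of a realisation it is the winding number of the image path
around $i$. The turning numbers determine $\rho$ and the labels up to
conjugation.

The monodromy at a pole of order $n$ has translation length $2n$, so the labels
around the pole follow its axis. Hence a path along the oriented boundary of $R$
past one corner has turning number $1$. A loop around a marked point contributes
its weight, and therefore $n(R)\equiv w(R)$ modulo $m$. The \emph{excess} of $R$
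is the integer
$$
\de(R)=\big(n(R)-w(R)\big)/m,
$$
taken to be $0$ in the free case. The picture of a realisation is plain, and
$\de(R)\geq0$ is the number of free points in $R$.

By an \emph{arc} we mean an embedded arc in a region which misses $\Sigma$ and
has its ends on $P$. It is \emph{admissible} if its turning number is $0$, that
is, if the labels beyond its two ends agree. \emph{Surgery} along an admissible
arc $\al$ gives this label to a thin band along $\al$ and produces a picture
$P_\al$. It cuts one region along $\al$ and glues the regions beyond the two
ends. It is undone by surgery along the arc $\al^*$ which crosses the band. It
increases the number of hoops exactly if both ends lie on the same edge or on the
same hoop.

\begin{lemma}
\label{moves}
Any two pictures of a datum are connected by surgeries and by births and deaths
of hoops which bound empty discs.
\end{lemma}

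\proof
After a rotation around each pole the two pictures agree near $\Sigma$, labels
included. Each picture is the preimage of the midpoints of the edges under an
equivariant map from the universal cover to $T$. Since $T$ is contractible, the
two maps are equivariantly homotopic relative to a neighbourhood of $\Sigma$.
Make the homotopy transverse to the midpoints. Their preimage descends to a
surface in $(S^2\setminus\Sigma)\times[0,1]$, on which we may take the time to
be a Morse function with distinct critical values. Its minima, maxima and saddles
are the births, deaths and surgeries.
\qed

To realise a plain picture we map each open edge homeomorphically onto
$\Lambda\setminus\{\infty\}$, with the orientation given by the colours, and
extend over the regions.

\begin{lemma}
\label{region}
Let $R$ be a region of colour $i$ of a plain picture with $\de(R)\geq0$, and let
$H$ be the closed disc bounded by $\Lambda$ which contains $i$. The boundary map
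extends to a branched cover $R\to H$ which has the local degrees and simple
branching of a realisation and the given turning numbers.

Suppose that $\de(R)\geq1$, or $R$ is a disc, or $m=\infty$. Let $f,f'$ be two
such extensions and $V\subset H$ a finite set containing none of their critical
values. Then $f'g=hf$, where $g$ is isotopic to the identity relative to
$\partial R$ and the marked points, and $h$ relative to $\Lambda\cup\{i\}\cup V$.
\end{lemma}

\proof
Identify $(H,i)$ with the unit disc and its centre. Let $B_1,\dots,B_k$ be the
polygons of $R$, with $n_1,\dots,n_k$ corners. Let $\tau_l$ be supported in a
collar of $B_l$ and turn $B_l$ by one edge, compatibly with the boundary map. Put
$\tau^\nu=\prod\tau_l^{\nu_l}$ for $\nu\in\ZZ^k$.

Cap off the polygons by discs. An extension, continued radially over the caps,
has the form $F\phi$ with a homeomorphism $\phi$ onto $\P$ and
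$$
F=\lambda\,r^m\prod_x\ell_x^{\,w(x)}\Big/\prod_l\ell_l^{\,n_l}.
$$
Here the linear forms vanish at the marked points $x$ and at the centres of the
caps, and $r$ is a form of degree $\de(R)$, absent in the free case. Conversely a
general $F$ of this shape, scaled so that its finite critical values lie in the
open unit disc, yields an extension. Composition with $\tau^\nu$ changes the
winding number of a path from $B_l$ to $B_{l'}$ by $\nu_{l'}-\nu_l$. All turning
numbers are determined by those of $k-1$ paths from $B_1$ to the other polygons,
so we can achieve the given ones.

Let now $f=F_0\phi_0$ and $f'=F_1\phi_1$. Choose an isotopy $\phi_t$ and a path
$F_t$ whose poles and marked zeros follow it. After scaling and a small
perturbation all $F_t$ are general, with finite critical values in the open unit
disc and outside $V$. Follow these values by an isotopy $h_t$ which fixes $0$,
$V$ and the exterior of the disc. It lifts to an isotopy $g_t$ with
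$F_t\phi_tg_t=h_tF_0\phi_0$. The map $g_1$ rotates the caps and is isotopic to
the identity relative to their centres and the marked points. So on $R$ it is
isotopic to some $\tau^{-\nu}$, and $f'$ is related to $f\tau^\nu$ in the
required way. Comparing turning numbers, we see that the entries of $\nu$ are
congruent to each other modulo $m$.

Apply the same construction to a loop $F_t$ with fixed poles and marked zeros.
Then $g_t$ is holomorphic on the caps, and its derivative at the $l$-th pole is
an $n_l$-th root of the ratio of the leading coefficients of $F_t$ and $F_0$. So
$f$ is related to $f\tau^\nu$, where $\pm\nu$ is the vector of winding numbers of
these coefficients. Turning $\lambda$ once around $0$ gives $(1,\dots,1)$. If
$\de(R)\geq1$, moving a zero of $r$ around the $l$-th pole gives $m$ times the
$l$-th unit vector. In each of the three cases the vectors obtained generate all
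vectors with congruent entries.
\qed

\begin{lemma}
\label{real}
A plain picture without negative excess is the picture of a realisation. If $P$
and $P_\al$ are two such pictures, they have equivalent realisations. All
realisations with picture $P$ are equivalent in the free case, and also if all
regions of excess $0$ are discs.
\end{lemma}

\proof
The first claim follows from lemma \ref{region}. For the second, note that $\al$
joins different edges, so we may give the boundary map the same value at both
ends. Contract $\al$ to a point. Every face of the resulting graph is a region of
$P$ or of $P_\al$, so the map extends. We get a simple critical point with value
on $\Lambda$, and pushing this value to either side gives the two pictures.

For the last claim we may assume that two realisations agree on $P$ and have no
common critical values besides $0,1,\infty$. Replace one by the other on one
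region at a time, and apply lemma \ref{region} with $V$ the set of simple
critical values coming from the other regions. Over those regions $h$ lifts to
maps isotopic to the identity, so each step is an equivalence.
\qed

The second part of the next lemma is the usual surgery argument for arcs, cf.\
\cite{ha}.

\begin{lemma}
\label{arcs}
Let $A$ be an edge or a boundary circle of a region $R$, and $B$ a polygon of $R$
which does not contain $A$.
\begin{enumerate}
\item[(i)]
An arc from $A$ to $B$ can be made admissible by sliding its end around $B$ in a
thin collar. In the modular case the admissible positions recur after every $m$
corners.
\item[(ii)]
Any two arcs from $A$ to $B$ are joined by a chain of such arcs in which
consecutive ones are disjoint.
\item[(iii)]
Suppose there are at least two such polygons. Then any two admissible arcs from
$A$ to such polygons are joined by a chain of such arcs in which consecutive ones
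are disjoint and end on different polygons.
\end{enumerate}
\end{lemma}

\proof
Passing a corner changes the turning number by $1$, which gives (i). For (ii)
follow the first arc from $A$ to its first crossing with the second, and continue
parallel to the second. The new arc misses the second and has fewer crossings
with the first, so we conclude by induction.

For (iii) let $B'$ be a second polygon. Two disjoint arcs from $A$ to $B$ divide
$R$ into two parts which both meet $A$, so some arc from $A$ to $B'$ misses both.
Also every arc from $A$ to a polygon other than $B$ misses some arc to $B$. With
(ii) this gives a chain, and (i) makes its inner members admissible without
creating intersections between neighbours.
\qed

\section*{removing hoops}

\begin{prop}
\label{hoops}
Suppose that the datum is free, or that it is modular with $w_0,w_1\leq1$ or with
$6c-d>12$. Then any two plain pictures are connected by surgeries through plain
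pictures.
\end{prop}

\proof
Call an admissible arc from a hoop to an edge a \emph{reduction}. A picture with
hoops has a region bounded by both a hoop and a polygon, so it has reductions by
lemma \ref{arcs}. Join the two plain pictures as in lemma \ref{moves}, let $h>0$
be the largest number of hoops which occurs, and call pictures with fewer hoops
\emph{low}. The following claims about a picture $P$ with $h$ hoops allow us to
pass to a chain of low pictures, and so to conclude by induction.
\begin{enumerate}
\item[(A)]
Let a move other than a reduction turn $P$ into $P'$ with at most $h$ hoops.
Then $P$ has a reduction $\al$ such that either $P_\al=P'$, or $\al$ is a
reduction of $P'$ and the same move turns $P_\al$ into $P'_\al$.
\item[(B)]
The pictures $P_\al$, for all reductions $\al$, are connected through low
pictures.
\end{enumerate}

In (A) the move is a death, or a surgery along an arc $\be$ joining two different
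hoops or two different edges. Take a region $R$ with a hoop and a polygon. For a
death, or if $\be$ is not in $R$, any reduction in $R$ will do. Otherwise the
component of $R\setminus\be$ which meets the hoop is still bounded by a polygon,
and lemma \ref{arcs}(i) gives a reduction in it.

For (B), say that two reductions \emph{commute} if they are disjoint and do not
join the same hoop to the same edge. Then $P_{\al\al'}$ is low and adjacent to
both $P_\al$ and $P_{\al'}$. Reductions in different regions commute, so we may
assume that all reductions lie in one region $R$. Then each hoop of $R$ cuts off
a disc without poles, and these discs contain all hoops.

In the free case and if $w_0,w_1\leq1$, a region without corners contains no
marked point, as $n\equiv w$. So the discs miss $\Sigma$, and deaths turn every
$P_\al$ into the picture obtained from $P$ by erasing all hoops.

Let now $6c-d>12$. Two different hoops of $R$ have commuting reductions: reduce
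one and then the other. So it suffices to compare the reductions of one hoop. If
$R$ has at least two polygons, lemma \ref{arcs}(iii) does this.

Suppose next that $R$ has a single polygon, with more than $m$ corners. Then
successive admissible positions of an arc commute. Given two disjoint arcs from
the hoop to the polygon, slide both until the first is admissible and the second
ends next to it. Then slide the second away from the first, past at least one and
at most $m$ corners, to an admissible position. The two now commute, and lemma
\ref{arcs}(ii) gives (B).

It remains to treat a single polygon with at most $m$ corners. Call a region
other than $R$ \emph{divisible} if it contains an admissible arc joining
different edges. It then contains one which starts on any prescribed edge. This
follows from lemma \ref{arcs}(i) if it is not a disc. In a disc we can rotate the
arc, because admissibility only means that on one side the number of corners is
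congruent to the weight.

If no region were divisible, all faces of the graph would be discs with at most
$m$ corners. There are $d$ edges and $d$ corners of each colour, so Euler's
formula would give $2-c+d\geq d/3+d/2$, contrary to $6c-d>12$. Take a shortest
path in the dual graph from a divisible region to $R$, and do surgery along such
an arc $\ga$ starting on the first edge crossed. Either $R$ gains corners or
polygons, or we get a divisible region nearer to $R$, namely the one containing
$\ga^*$. Every reduction $\al$ of $P$ is one of $P_\ga$, and $P_\al$ is adjacent
to the low picture $P_{\ga\al}$. After finitely many steps we reach one of the
cases already treated.
\qed

\begin{cor}
\label{easy}
Free data, and modular data with $w_0,w_1\leq1$, are determinate.
\end{cor}

\proof
In the second case a region of a plain picture has $n\geq1\geq w$. So its excess
is not negative, and it vanishes only for a disc with one corner. In both cases
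prop.\ \ref{hoops} and lemma \ref{real} give the claim.
\qed

\section*{removing negative excess}

In this section the datum is modular with $6c-d>8w_0+9w_1$ and
$\max(w_0,w_1)\geq2$, so prop.\ \ref{hoops} applies. All pictures are plain. Put
$b(R)=\de(R)-\chi(R)$, where $\chi$ is the Euler number. The sum over all regions
is an integer, and our hypothesis gives
\begin{equation}
\label{total}
\sum_Rb(R)=\frac{d-w_0}3+\frac{d-w_1}2-(2-c+d)\ \geq\ w_0+w_1-1 .
\end{equation}
Call $R$ \emph{poor} if $\de(R)\leq0$ and \emph{rich} otherwise. A rich region
has $b(R)\geq0$, and we call it \emph{active} if $b(R)\geq1$. A region has at most
$n(R)=w(R)+m\de(R)$ polygons, so
\begin{equation}
\label{poor}
b(R)\leq w(R)+3\de(R)-2\qquad\text{if $R$ is poor.}
\end{equation}
We use the same terms for the \emph{pieces} into which disjoint admissible arcs
divide the regions.

\begin{description}
\item[Definition:]
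A {\it cut} is an admissible arc which joins different edges and divides its
region into one or two rich pieces. Two disjoint cuts $\al,\be$ are
{\it compatible} if $P_{\al\be}$ is plain and together they divide the regions
containing them into rich pieces.
\end{description}

\begin{lemma}
\label{cuts}
A region contains a cut if and only if it is active, and then a cut starts on
each of its edges. Let $R$ be rich with $b(R)\geq2$, and let $A$ be a set of its
edges. Then any two cuts of $R$ with an end on $A$ are joined by a chain of such
cuts in which consecutive ones are compatible.
\end{lemma}

\proof
In a rich region every admissible arc between different polygons is a cut. If
$\de\geq2$ and an edge $a$ lies on a polygon with more than $m$ corners, there are
two \emph{short cuts} at $a$, which follow the boundary past $m$ corners in
either direction. A disc of excess $1$ and a poor region have no cut. This proves
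the first claim.

We next join all cuts which start on one edge $a$. If $R$ is a disc, then
$\de(R)\geq3$. The two short cuts at $a$ are compatible. Any cut at $a$ leaves a
piece of excess at least $2$, so it is compatible with one of them.

If $R$ is not a disc, a cut from $a$ to its own polygon leaves a piece with a
second polygon. So it is compatible with a cut from $a$ to another polygon, and it
suffices to join cuts of this kind. Lemma \ref{arcs}(iii) does so if $R$ has at
least three polygons.

Otherwise $R$ is an annulus with $\de(R)\geq2$, bounded by $B'\supset a$ and $B$.
If $B'$ has more than $m$ corners, all cuts from $a$ to $B$ are compatible with a
short cut at $a$. If not, $B$ has at least $w(R)+m$ corners. Given a cut and a
disjoint arc from $a$ to $B$, consider the piece between them which contains no
corner of $B'$, and let $w$ be its weight. Slide the end of the arc along $B$
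until this piece has $w+m$ corners. We then have two compatible cuts. For
parallel arcs this joins successive admissible positions, and by lemma
\ref{arcs}(ii) it joins all cuts from $a$ to $B$.

Finally let $a'\neq a$. Some cut at $a$ leaves a part of $a'$ on an active piece:
one of the short cuts if $R$ is a disc, and a cut to another polygon if it is not.
A cut of that piece at $a'$ is compatible with it.
\qed

\begin{prop}
\label{positive}
Any two pictures without negative excess are connected by surgeries through such
pictures.
\end{prop}

\proof
The \emph{complexity} of a collection of pieces is the triple
$$
\mu=\Big(-\sum\de,\ \sum w,\ \sum\chi\Big),
$$
with sums over the poor pieces, ordered lexicographically. Gluing two pieces, or
a piece to itself, along an interval preserves the total excess and lowers the
total Euler number by one. It leaves $\mu$ unchanged if only rich pieces are
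involved, and otherwise it lowers $\mu$. Indeed the third entry drops if only
poor pieces are involved, the first if a rich piece is glued to one of negative
excess, and the second if a rich piece is glued to one of excess $0$, which has
$w=n\geq1$.

The complexity of a picture is that of its regions. The complexity of a surgery
is that of the pieces of $S^2\setminus(P\cup\be)$, which are the same for
$(P_\be,\be^*)$. The regions of $P$ and of $P_\be$ each arise from these pieces by
one gluing, so their complexities are at most that of the surgery. Only finitely
many values are possible.

Join the given pictures by prop.\ \ref{hoops}, and let $\mu_0$ be the largest
complexity of a surgery in the chain. If its first entry is $0$ we are done.
Otherwise we lower $\mu_0$ in two steps. By (\ref{total}) and (\ref{poor}), the
rich pieces of a picture or surgery of complexity $\mu_0$ satisfy
\begin{equation}
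\label{spare}
\sum b\ \geq\ (w_0+w_1-2)-(w_0+w_1-5)=3 .
\end{equation}

\emph{Step 1. We remove the pictures of complexity $\mu_0$, using only surgeries
of complexity at most $\mu_0$.} At such a picture $P$ these surgeries are exactly
the cuts. Define the \emph{height} of a region as the minimum, over all poor
regions $R'$, of the colour of $R'$ plus the distance from $R'$ in the dual graph.
The height of a region is congruent to its colour modulo $2$. Let $\lambda(P)$ be
the least height of an active region, and let $\lambda_0$ be the largest value of
$\lambda$ on the pictures of complexity $\mu_0$ in the chain. Call a picture
\emph{low} if $\mu<\mu_0$, or $\mu=\mu_0$ and $\lambda<\lambda_0$. It suffices to
pass to a chain of low pictures.

Let $P$ in the chain not be low. Let $U$ consist of its poor regions and its
regions of height less than $\lambda_0$. None of these contains a cut. Call a cut
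\emph{descending} if it has an end on an edge of $U$. Every active region of
height $\lambda_0$ contains one.

Let $P'$ be $P$, or be obtained from $P$ by cuts which are not descending. Then the
members of $U$ are regions of $P'$, and all its other regions are rich. Surgery
along a descending cut $\al$ of $P'$, alone or together with a compatible cut
$\be$, gives a low picture. For either a poor region is glued and $\mu$ drops, or
a rich member of $U$ becomes part of an active region, whose height is less than
$\lambda_0$ because paths within $U$ persist. The surgery from $P'_\al$ to
$P'_{\al\be}$ has complexity at most $\mu_0$. Moreover $\al$ is compatible with
every cut in another region, since such a cut does not meet the edge at which
$\al$ touches $U$.

We claim that the pictures $P_\al$, for all descending $\al$, are connected through
low pictures. This is now clear if two regions contain descending cuts. If only one
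region $R$ does and $b(R)\geq2$, it follows from lemma \ref{cuts}. If $b(R)=1$,
there is another active region by (\ref{spare}). Take a shortest dual path from it
to $U\cup R$, and do surgery along a cut $\ga$ starting on the first edge crossed.
This cut is not descending. It either enlarges $R$ to a region with $b\geq2$, or
produces an active region nearer to $U\cup R$. Each $\al$ remains a descending cut,
and $P_\al$ is adjacent to the low picture $P_{\ga\al}$. We continue until
$b(R)\geq2$ or a second active region is adjacent to $U$, and the claim follows.

It remains to consider a neighbour $P_\be$ of $P$ in the chain for which $\be$ is
not descending. Dual paths leave $U$ through the same edges in both pictures, so
the regions of $P_\be$ outside $U$ have height at least $\lambda_0$. Thus
$\lambda(P_\be)=\lambda_0$, with the same set $U$. The cuts $\be$ and $\be^*$ lie
in regions of different colours. By symmetry we may assume that the colour for
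$\be$ is not congruent to $\lambda_0$. A descending cut $\al$ in a region of $P$ of
height $\lambda_0$ is then compatible with $\be$. It is descending for $P_\be$ too,
and $P_\al$ is adjacent to $P_{\be\al}$. Together with the claim this gives a chain
of low pictures.

\emph{Step 2. We remove the surgeries of complexity $\mu_0$.} Let $\be$ be one, so
that now both $P$ and $P_\be$ have smaller complexity. Then both gluings, the one
giving $P$ and the one giving $P_\be$, involve a poor piece. By (\ref{spare}) there
is an active piece. Exchanging $P$ and $P_\be$ if necessary, we may assume that it
is a region of $P$ not containing $\be$. Take a shortest path of pieces from it to
a poor piece, crossing $P$ but not $\be$, and a cut $\ga$ which starts at the first
crossing. If $\ga$ joins the same two edges as $\be$, slide its second end past the
end of $\be$ if necessary, so that $\ga$ also joins different edges of $P_\be$.

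Replace the surgery by the chain of plain pictures
$P,\,P_\ga,\,P_{\ga\be},\,P_\be$. The pieces cut out by $\be$ and $\ga$ together
have complexity $\mu_0$. Those of the first and of the last surgery arise from them
by a gluing which involves a poor piece, so these surgeries have complexity less
than $\mu_0$. The same holds for the middle surgery if $\ga$ has an end on a poor
piece. Otherwise the middle surgery has complexity $\mu_0$ and an active piece
nearer to the poor pieces, and we repeat the argument.
\qed

\begin{lemma}
\label{frame}
Any two realisations with the same picture are equivalent.
\end{lemma}

\proof
As in lemma \ref{real} it suffices to compare realisations $f,f'$ which agree
outside one region $R$, and lemma \ref{region} applies if $\de(R)\geq1$. So let
$\de(R)=0$. Then $f$ and $f'$ have the same free points. Regard these as marked
points of weights $3$ and $2$. Now $f$ and $f'$ realise two free data, and their
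pictures have the same graph and the same integral turning numbers outside $R$.

By (\ref{total}) and (\ref{poor}) some other region has $b\geq1$. So it is not a
disc, or it contains at least two marked points in the new sense. In a region with
this property every edge is joined to a different edge by an arc of integral turning
number $0$: use lemma \ref{arcs}(i), or cut off one marked point with as many corners
as its weight. The surgery can be done in both pictures, and the region glued by it
has the same property. Proceeding along a shortest dual path, we reach a surgery which
enlarges $R$.

By lemma \ref{real} in the free case, $f$ and $f'$ are equivalent to realisations of
the new pictures, which we can choose to agree outside the enlarged region. The number
of corners plus the number of polygons of $R$ has grown. This number is at most $2d$,
so after finitely many repetitions $R$ contains a free point, and lemma \ref{region}
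applies.
\qed

\section*{fibrations with simple poles}

\begin{prop}
\label{simple}
A modular datum with $c=d>\max(w_0,w_1)$ is determinate.
\end{prop}

\proof
The total excess of colour $i$ is $\de_i=(d-w_i)/m_i\geq1$. Hence $d\geq3$, and
prop.\ \ref{hoops} applies. A plain picture is a disjoint union of circles. Every
surgery between plain pictures either \emph{merges} two circles or is inverse to such
a surgery. By lemma \ref{arcs}(i) we can merge until one circle is left, and by lemma
\ref{real} a picture with one circle determines a class of realisations.

Every realisation lies in such a class. To see this, regard its free points as marked,
merge in the free case and use lemma \ref{real}. By prop.\ \ref{hoops} it is therefore
enough to show that, for each plain $P$, all ways of merging lead to the same class
$[P]$.

Let first $P$ have two circles. Its regions are an annulus of positive excess and two
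discs $R_1,R_2$ of some colour $i$, with $\de(R_1)\leq\de(R_2)$. If $\de(R_1)\geq0$,
lemma \ref{real} gives the claim. Otherwise $\de(R_2)\geq2$, and we use induction on
$-\de(R_1)$.

Let $\al,\al'$ be merging arcs. As $R_2$ has at least $2m$ edges, there are $m-1$
consecutive ones which meet neither arc. Let $\ga$ be a short cut in $R_2$ which cuts
off these edges and their $m$ corners, but no end of $\al$ or $\al'$. The picture
$Q=P_\ga$ has a pair of pants and three discs $R_1,R_2',R_3$, of excesses $\de(R_1)$,
$\de(R_2)-1$ and $1$. If $\be$ merges $\partial R_1$ with one of the other circles, the
discs of $Q_\be$ have the excesses
$$
(\de_i-1,\ 1)\qquad\text{or}\qquad(\de(R_1)+1,\ \de(R_2)-1).
$$
So $[Q_\be]$ is defined by induction. Disjoint arcs $\be,\be'$ ending on different
circles give $[Q_\be]=[Q_{\be\be'}]=[Q_{\be'}]$. By lemma \ref{arcs}(iii) we get
$[Q_\al]=[Q_{\al'}]$, and merging along $\ga^*$ shows $[P_\al]=[P_{\al'}]$.

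For three or more circles we use induction on their number. Two disjoint merging arcs
which do not join the same pair of circles can be used one after the other, so they
lead to the same class. This settles the case that two regions contain merging arcs.
Otherwise one region is bounded by all circles. By lemma \ref{arcs}(iii) all merging
arcs which start on a given circle lead to the same class, and any two circles are
joined by a merging arc.
\qed

\proof[ of the main theorem]
In case (c) the datum of $X$ is determinate by corollary \ref{easy}, and in case (b) by
prop.\ \ref{simple}. In case (a) we may assume that (c) fails. Then the datum is
determinate by prop.\ \ref{positive} and lemmas \ref{real} and \ref{frame}. So part 1
follows from lemma \ref{weier}.

Let $\varphi$ be a homeomorphism as in part 2. Then $j$ and $j\varphi$ realise the same
free datum. They are equivalent by corollary \ref{easy}, so the class of $\varphi$ lies
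in $E(X)$ by lemma \ref{weier}. Conversely an element of $E(X)$ comes from a loop of
generic fibrations. Choose an isotopy $\varphi_t$ which carries
$\Delta\cup j^{-1}\{0,1\}$ along the loop. Then $j_t\varphi_t$ is a homotopy of maps from
$\P\setminus j^{-1}\{0,1,\infty\}$ to $\CC\setminus\{0,1\}$, so $\varphi_1$ has the
stated properties.
\qed

\section*{mapping classes outside the braid monodromy group}

The obstruction appears when the smooth fibres omit an elliptic point of a modular
curve.

\begin{lemma}
\label{omit}
Let $j_Y:Y\to\P$ be the modular curve of a subgroup of finite index in $\psl$, and let
$o\in Y$ be an elliptic point. Let $X$ be generic with $j=j_Yk$ and
$k^{-1}(o)\subset\Sigma$. Let $D$ be an open disc around $o$ whose closure contains no
cusp and no other elliptic point, and whose boundary contains no critical value of $k$.
If $k^{-1}(Y\setminus D)$ is disconnected, then $E(X)$ has infinite index in $S(X)$.
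\end{lemma}

\proof
Let $\Pi$ be the orbifold fundamental group of $Y$ without the cusps and without $o$. It
is a Fuchsian lattice, so its subgroups of finite index have trivial centraliser. The map
$k$ induces $k_*:\pi_1(\P\setminus\Sigma)\to\Pi$.

If $\varphi$ represents an element of $E(X)$, then $j\varphi=hjg$ by lemma \ref{weier}.
The isotopy from the identity to $h$ lifts to $Y$, where it fixes the cusps and the
elliptic points and ends in a map $\tilde h$. Then $k'=\tilde hkg\varphi^{-1}$ satisfies
$j_Yk'=j$ and induces a conjugate of $k_*\varphi_*^{-1}$. As $j$ has at most $\deg j_Y$
lifts to $Y$, the conjugacy class of $k_*$ has a finite orbit under $E(X)$.

Some component $\ga$ of $k^{-1}(\partial D)$, which we may assume to miss $\Delta$,
separates two components of $k^{-1}(Y\setminus D)$. These are finite branched covers of
$Y\setminus D$, so the fundamental group of either side of $\ga$ has an image of finite
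index in $\Pi$. The element $k_*(\ga)$ is a non-zero power of a loop around $o$. So it has
infinite order, whereas $\psi(\ga)^{12}=1$.

Let $\tau$ be the Dehn twist along $\ga$. Then $\tau^{12}\in S(X)$. The homomorphism
$k_*\tau_*^l$ agrees with $k_*$ on one side of $\ga$ and with its conjugate by
$k_*(\ga)^l$ on the other. As the centralisers are trivial, these homomorphisms are
pairwise non-conjugate. So the orbit under $S(X)$ is infinite.
\qed

\begin{description}
\item[Remark:]
The proof shows that $\tau^{12}\notin E(X)$. Over an annulus around $\ga$ the surface $X$
is the product of an interval with the mapping torus of a linear map whose order divides
$12$. The suspension flow therefore lifts $\tau^{12}$ to a fibre preserving diffeomorphism
which is the identity over the rest of the base.
\end{description}

\proof[ of theorem \ref{sharp}]
The modular curve of $\Gamma_0(3)$ is rational, with cusps of widths $1$ and $3$ and a
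single elliptic point $o$, of order $3$. That of $\Gamma_0(2)$ is rational, with cusps of
widths $1$ and $2$ and a single elliptic point $o$, of order $2$. Let $Y$ be one of them and
$D$ a small disc around $o$. Let $k:\P\to Y$ be simply branched of degree $w\geq2$, with
critical values in general position in $D\setminus\{o\}$. Then $j_Yk$ is the $j$-invariant
of a generic fibration. After a quadratic twist its singular fibres are
$$
w\,(I_1+I_3+II),\qquad\text{resp.}\qquad w\,(I_1+I_2+III),
$$
together with one $I_0^*$ if $w$ is odd. We find $6c-d=8w$, resp.\ $9w$. Since
$k^{-1}(Y\setminus D)$ has $w$ components, lemma \ref{omit} applies. It also applies for
$\Gamma_0(3)$ and $w=2$ if one critical value is moved to $o$, which gives $2I_1+2I_3+IV$.
For $w=2$ the Euler number is $12$, so these surfaces are rational. This proves part 1.

For part 2 let $c=d=w_i\geq4$. The generic $j$-invariants with simple poles and the given
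weights are of the form $ar^3/(ar^3-a's^2)$. Here $a,a'$ are products of powers of linear
forms prescribed by the weights, and $r,s$ are forms of fixed degrees. They are parametrised
by a Zariski open subset of an irreducible variety. So we can deform $X$ equisingularly to a
generic fibration with any one of them as its $j$-invariant.

Draw two disjoint circles in $S^2$ and put all marked points of colour $i$ in the annulus
between them. If there are marked points of the other colour, put one in the first disc and
the rest in the second, and put as many poles on the first circle as the weight of that point.
If there are none, put $m_{1-i}$ poles on the first circle. As $d\geq4$, some poles remain,
and we put them on the second circle. All three excesses are non-negative integers, so the
construction in lemma \ref{region} yields a $j$-invariant with this picture. Now apply lemma
\ref{omit} with $Y=\P$, $k=j$, $o=i$, and $D$ a slight shrinking of the half plane which
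contains $i$.
\qed

\end{document}
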